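\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\def\E{\mathbb{E}}
\def\C{\mathbb{C}}
\def\eps{\epsilon}
\def\cH{\mathcal{H}}
\def\cB{\mathcal{B}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{claim}{Claim}

\begin{document}
\title{A Sharp Threshold for Random Quantum $k$-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that random quantum $k$-SAT has a sharp satisfiability threshold for every $k\ge 3$, and that its scaling window consists of $\Theta(\sqrt n)$ clauses. The proof exposes the formula one qubit at a time instead of one clause at a time.
\end{abstract}
\maketitle

\section{Introduction}

A random constraint satisfaction problem with $n$ variables has a \emph{sharp threshold} if there is a sequence $\alpha(n)$ such that, for each $\eps>0$, an instance with $(1-\eps)\alpha(n)n$ constraints is satisfiable with probability tending to $1$, and one with $(1+\eps)\alpha(n)n$ constraints is satisfiable with probability tending to $0$. The \emph{scaling window} is the range of constraint numbers in which this probability lies between $\eps$ and $1-\eps$.

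For random $k$-SAT with $k\ge3$ these notions are now well understood. Friedgut \cite{Fri} proved that the threshold is sharp, and Wilson \cite{Wil} showed that the window has width $\Omega(\sqrt n)$. Ding, Sly and Sun \cite{DSS} found the limit of $\alpha(n)$ for large $k$. Recently Carenini \cite{Car} gave a polynomial bound on the window and deduced that the limit exists for all $k$, and a series of papers \cite{OAI} gave another proof and showed that the first unsatisfiable time has variance $\Theta(n)$.

In \emph{quantum $k$-SAT}, introduced by Bravyi \cite{Bra}, the variables are qubits and a clause forbids one vector in the state space of $k$ of them. The problem is $\mathrm{QMA}_1$-complete for $k\ge 3$ \cite{Bra,GN}. Laumann, Moessner, Scardicchio and Sondhi \cite{LMSS} defined the random model and showed that for $k=2$ it has a sharp threshold at density $1/2$. Bravyi, Moore and Russell \cite{BMR} conjectured a phase transition for every $k\ge3$.

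The literature since then gives bounds on where such a transition can be. Solutions that are product states exist up to the threshold for a system of distinct representatives \cite{LLMSS,LMRV}, which is about $0.918$ for $k=3$. The quantum local lemma of Ambainis, Kempe and Sattath \cite{AKS} gives solutions up to density $\Omega(2^k/k^2)$; see also \cite{SMLM}. In the other direction, Ravelomanana \cite{Rav} improved the bounds of \cite{BMR} to $1.947$ for $k=3$ and $(1+o(1))2^k/k$ for large $k$. These results leave open whether the transition is sharp, and in \cite{Rav} sharpness appears as a hypothesis.

We prove sharpness for all $k\geq 3$ and determine the order of the window. We do not prove that the threshold density converges as $n\to\infty$, which is the remaining part of the conjecture in \cite{BMR}.

The classical arguments do not carry over directly. They fix a few variables and use the fact that, for an \emph{arbitrary} set of assignments, a few random unit clauses do no more harm than a growing number of random $k$-clauses. This is false for subspaces. The span of the strings of even parity is reduced to $0$ by the single one-qubit constraint $\langle 0|+\langle 1|$, yet it survives any collection of disjoint $k$-clauses.

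Our starting point is the method of Bradonji\'c and Perkins \cite{BP} for random geometric graphs and geometric $k$-SAT. They take the points, and not the edges, as the independent coordinates, and obtain thresholds in the number of points, which they then relate to thresholds in edge density. To show that a bounded configuration has little effect, they fix its variables as in \cite{Fri} and pay for the resulting short clauses by sprinkling new \emph{points}. This suits the quantum problem, because a new qubit lying in two clauses can imitate a short clause even when a new clause cannot. (Two clauses sharing a qubit are also used, for refutation, by Chan and Xu \cite{CX}.) Where \cite{BP} applies Bourgain's theorem, we bound the variance of a capped hitting time through the delay caused by a deletion, following \cite{OAI}. The main new step shows that a long delay requires many unlikely events far from the deleted qubit.

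The paper is arranged as follows.
\begin{enumerate}
\item Section \ref{sec:models} defines the models and collects three standard facts.
\item Section \ref{sec:qubits} states our main estimate, on the number of qubits at which a growing formula becomes unsatisfiable, and an inequality comparing new qubits with new clauses.
\item Section \ref{sec:qsat} states the results on the threshold and its window.
\item Section \ref{sec:proofs} proves these statements, using three auxiliary propositions that are proved in Sections \ref{sec:short}--\ref{sec:second}.
\end{enumerate}

\section{Models and Notation}\label{sec:models}

We fix $k\ge3$ and take $n$ large. The letters $c,C$ denote positive constants that depend only on $k$ and may change from line to line. `Whp' means with probability tending to $1$ as $n\to\infty$.

Hypergraphs may have repeated edges and edges of different sizes, and unions are taken with multiplicity. We write $K+a$ for $K$ with one more edge $a$. For a finite set $V$ let $\cH_V=(\C^2)^{\otimes V}$. An \emph{instance} on a hypergraph $K$ with vertex set $V$ assigns to each edge $e$ a linear functional $f_e$ on $\cH_e$, possibly zero. A \emph{solution} is a nonzero $\psi\in\cH_V$ with $(f_e\otimes I)\psi=0$ for every $e$. We call $K$ \emph{satisfiable} if every instance on $K$ has a solution. Adding edges preserves unsatisfiability. Isolated vertices, and edges that meet no other edge, do not affect satisfiability.

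We use two random hypergraphs on $[n]=\{1,\dots,n\}$.
\begin{itemize}
\item $F_k(n,m)$ has $m$ independent, uniformly random edges of size $k$.
\item $G_k(n,p)$ contains each $k$-set a $\mathrm{Poisson}(p)$ number of times, independently. With $p(n,\alpha)=\alpha n/\binom nk$, the number of edges of $G_k(n,p(n,\alpha))$ is $\mathrm{Poisson}(\alpha n)$.
\end{itemize}
Random quantum $k$-SAT places on each edge of $F_k(n,m)$ the functional $\langle\phi_e|$, where the $\phi_e$ are independent uniformly random unit vectors. By the first fact below, this instance almost surely has a solution if and only if the hypergraph is satisfiable.

\smallskip
\noindent\textbf{Fact 1} \cite{LMSS}. \emph{If $K$ is unsatisfiable, then the instances with no solution form a dense Zariski open set.} Indeed, they are the instances for which a certain matrix, linear in $(f_e)$, has full column rank.

\smallskip
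\noindent\textbf{Fact 2} \cite{LLMSS,AGR}. \emph{If the edges of $K$ have a system of distinct representatives, then every instance on $K$ has a solution of the form $\bigotimes_v z_v$ with $z_v\in\C^2$.} This is the multihomogeneous B\'ezout theorem on a product of projective lines: the class $\prod_e\sum_{v\in e}h_v$ is nonzero in $\mathbb Z[h_v]/(h_v^2)$, so the equations have a common zero.

\smallskip
\noindent\textbf{Fact 3} \cite{LMSS}. \emph{Let $\alpha_-=k^{-2}$ and $\alpha_+=2^k$. In both models, the hypergraph is satisfiable whp at density $\alpha_-$ and unsatisfiable whp at density $\alpha_+$.} At the first density every component has at most one cycle whp, and Fact 2 applies. At the second, the first moment method applies to classical clauses with random signs.

\section{Sharp Thresholds in the Number of Qubits}\label{sec:qubits}

Let $N=2n$. For a hypergraph $K$ on $[N]$, let $K_t$ be the hypergraph induced on $[t]$. Let $T(K)$ be the least integer $t$ with $n/2\le t<N$ for which $K_t$ is unsatisfiable, and put $T(K)=N$ if there is none. Adding edges to $K$ cannot increase $T(K)$.

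\begin{theorem}\label{thm:var}
Let $\alpha\in[\alpha_-,\alpha_+]$, $p=p(n,\alpha)$ and $G=G_k(N,p)$. Then
\[ \var T(G)\le Cn. \]
\end{theorem}

Thus if qubits arrive one at a time, each bringing its clauses to the earlier qubits, the loss of satisfiability is predictable to within $O(\sqrt n)$ arrivals. To pass to the clause density, write $\mu(t,p)$ for the probability that $G_k(t,p)$ is unsatisfiable. The next inequality says that one more qubit is worth at most a bounded number of clauses.

\begin{prop}\label{prop:transfer}
For $n/2\le t\le 2n$ and $0<p\le p(n,\alpha_+)$,
\[ \mu(t,p)-\mu(t-1,p)\le \frac{Cp}{n}\,\frac{\partial \mu(t,p)}{\partial p}. \]
\end{prop}

\section{Random Quantum $k$-SAT}\label{sec:qsat}

Let $u_n(m)$ be the probability that $F_k(n,m)$ is unsatisfiable. It is nondecreasing in $m$.

\begin{theorem}\label{thm:window}
For every $k\ge3$ and $\eps\in(0,1/2)$ there are constants $c_\eps,C_\eps>0$ such that for all large $n$,
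\[ c_\eps\sqrt n\ \le\ \#\{m:\ \eps\le u_n(m)\le 1-\eps\}\ \le\ C_\eps\sqrt n . \]
\end{theorem}

Let $\alpha_k(n)n$ be the least $m$ with $u_n(m)\ge 1/2$. By Fact 3, $\alpha_k(n)$ is bounded away from $0$ and $\infty$. The upper bound in Theorem \ref{thm:window} immediately gives the sharp threshold.

\begin{cor}
Let $k\ge3$ and $\omega(n)\to\infty$.
\begin{enumerate}
\item If $m\le\alpha_k(n)n-\omega(n)\sqrt n$, then random quantum $k$-SAT with $n$ qubits and $m$ clauses is satisfiable whp.
\item If $m\ge\alpha_k(n)n+\omega(n)\sqrt n$, then it is unsatisfiable whp.
\end{enumerate}
\end{cor}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:var}}

We first state the three auxiliary results. Throughout, $\alpha$, $p$ and $G$ are as in Theorem \ref{thm:var}. The first result says that polynomially many random edges of size $k-1$ are unlikely to bring the hitting time forward by much.

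\begin{prop}\label{prop:short}
There is $L_0=L_0(k)$ such that the following holds for $L_0\le L\le N$. Fix a hypergraph $K$ on $[N]$ and a set $U\subseteq[N]$ with $N-|U|\le L^{1/20}$. Let $H$ consist of the edges of $G$ inside $U$. Independently of $H$, let $S$ consist of a Poisson number, of mean at most $L^{1/6}$, of independent uniform $(k-1)$-subsets of $U$. Then with probability at least $1-\exp(-L^{1/4})$ over $H$,
\begin{equation}\label{eq:good}
\Pr\big[\,T(H\cup K)-T(H\cup K\cup S)\ge L \ \big|\ H\,\big]\le \tfrac12 .
\end{equation}
\end{prop}

The second says that in a sparse hypergraph we may leave a few qubits untouched, along with some nearby ones, and satisfy all remaining clauses by fixing the other qubits. Two vertices are at distance $1$ if they lie in a common edge.

\begin{prop}\label{prop:closure}
Let $\Gamma$ be a $k$-uniform hypergraph on $B$ in which any $j$ edges cover at least $(k-1)j$ vertices. There is a map $\cl$ on the subsets of $B$ with the following properties.
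\begin{enumerate}
\item[(a)] $X\subseteq \cl X=\cl(\cl X)$, and $X\subseteq X'$ implies $\cl X\subseteq\cl X'$.
\item[(b)] Every vertex of $\cl X$ is within distance $4k|X|$ of $X$. In particular $\cl\emptyset=\emptyset$.
\item[(c)] Let $Y=\cl Y$. For every instance on $\Gamma$ there are nonzero vectors $z_u\in\C^2$, $u\in B\setminus Y$, such that for each edge $e\not\subseteq Y$, substituting $\bigotimes_{u\in e\setminus Y}z_u$ into $f_e$ gives the zero functional on $\cH_{e\cap Y}$.
\end{enumerate}
\end{prop}

The third converts probabilities of $1/2$, as in \eqref{eq:good}, into high powers.

\begin{prop}\label{prop:second}
Let $W$ be a nonempty finite set. Suppose each $I\subseteq W$ is assigned a set $\bar I$ with $I\subseteq\bar I\subseteq W$ and an integer $d(I)\ge0$, so that
\[ d(W)=0,\qquad d(\bar I)=d(I),\qquad d(I)\le d(I\cup J)+|J|\quad (I,J\subseteq W). \]
Let $\Lambda=(\Lambda_b)_{b\in W}$ be independent discrete random variables, let $\cB$ be a set of values of $\Lambda$, and let $\ell\ge 2|W|$ be an integer. Assume the following for every $I$ with $I=\bar I$ and $d(I)>0$, and every $x=(x_b)_{b\in I}$:
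\begin{itemize}
\item[($*$)] If $\ell$ independent copies of $\Lambda_b$ are drawn for each $b\in W\setminus I$, then with probability at least $1/2$ no choice of one copy for each $b$ completes $x$ to an element of $\cB$.
\end{itemize}
Then $\Pr[\Lambda\in\cB]\le(2|W|/\ell)^{d(\emptyset)}$.
\end{prop}

For $v\in[N]$, let $G^{-v}$ be $G$ with all edges containing $v$ removed, and define the \emph{delay}
\[ D_v=T(G^{-v})-T(G)\in[0,N]. \]
We will prove that
\begin{equation}\label{eq:tail}
\Pr[D_v\ge L]\le CL^{-3}+Cn^{-2}\qquad(1\le L\le N).
\end{equation}

This implies the theorem. Group the edges of $G$ by their largest vertex, which gives $N$ independent coordinates. If $G'$ is obtained by resampling the coordinate of $v$, then $G'\supseteq G^{-v}$, so $T(G')-T(G)\le D_v$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} bounds the variance by the sum over all coordinates of $\E(T(G')-T(G))_+^2$. Hence
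\[ \var T(G)\le\sum_{v=1}^N\E D_v^2\le N\sum_{L=1}^N 2L\,(CL^{-3}+Cn^{-2})\le Cn . \]

To prove \eqref{eq:tail}, fix $v$ and $L$. We may assume that $L$ exceeds a large constant depending on $k$.

\medskip
\noindent\textit{Step 1: The neighborhood of $v$.} Put $R=240k$. Let $B_r$ be the ball of radius $r$ about $v$ in $G$. Let $\Gamma_r$ be the hypergraph on $B_r$ formed by the edges that meet $B_{r-1}$. It is connected. For a connected $k$-uniform hypergraph with $j$ edges and $s$ vertices, put $\gamma=(k-1)j-s+1$. This is the cycle rank of its vertex-edge incidence graph. Cycle rank does not increase on passing to subgraphs, so if $\gamma\le1$ then the hypothesis of Proposition \ref{prop:closure} holds.

The size of $B_{R+1}$ is dominated by the total size of generations $0,\dots,R+1$ of a branching process whose offspring law is $k-1$ times a Poisson variable of bounded mean. So $\E|B_{R+1}|^{60}\le C$, and
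\begin{equation}\label{eq:size}
\Pr\big[|B_{R+1}|>L^{1/20}\big]\le CL^{-3}.
\end{equation}

Suppose $\gamma(\Gamma_{R+2})\ge2$. In the incidence graph take a breadth-first spanning tree rooted at $v$, two incidences outside the tree, and the tree paths from $v$ to their endpoints. The edges of $G$ on these paths form a connected hypergraph containing $v$, with $j\le4(R+2)$ edges and at most $(k-1)j-1$ vertices. Since $p\le Cn^{1-k}$, the expected number of such hypergraphs in $G$ is at most $Cn^{-2}$. Thus
\begin{equation}\label{eq:cycles}
\Pr[\gamma(\Gamma_{R+2})\ge2]\le Cn^{-2}.
\end{equation}

Call $r$ \emph{clean} if every edge of $G$ outside $\Gamma_r$ has at most one vertex in $B_r$. If $r$ is not clean, then $\gamma(\Gamma_{r+1})>\gamma(\Gamma_r)$. So outside the events in \eqref{eq:size} and \eqref{eq:cycles}, some $r\in\{R,R+1\}$ is clean and satisfies $\gamma(\Gamma_r)\le1$ and $|B_r|\le L^{1/20}$.

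Fix $r\in\{R,R+1\}$, and fix a possible value $\Gamma$ of $\Gamma_r$, with vertex set $B$, such that $\gamma(\Gamma)\le1$ and $|B|\le L^{1/20}$. From now on we condition on the event that $\Gamma_r=\Gamma$ and $r$ is clean. It suffices to show that the conditional probability of $D_v\ge L$ is at most $CL^{-3}$.

Let $W=B_r\setminus B_{r-1}$ and $U=[N]\setminus B$, and let $H$ consist of the edges of $G$ inside $U$. For $b\in W$, let $\Lambda_b$ be the multiset of those $a\subseteq U$ for which $a\cup\{b\}$ is an edge of $G$. Every edge of $G$ lies in $\Gamma$, lies in $H$, or arises from one of the $\Lambda_b$. The conditioning concerns only $k$-sets that meet $B_{r-1}$ or have two or more vertices in $W$. Therefore $H$ and the $\Lambda_b$ are independent, $H$ has its unconditioned law, and each $\Lambda_b$ contains every $(k-1)$-subset of $U$ an independent $\mathrm{Poisson}(p)$ number of times.

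\medskip
\noindent\textit{Step 2: Fixing qubits.} Let $\cl$ be given by Proposition \ref{prop:closure} for $\Gamma$. For $Y=\cl Y$, let $K_Y$ consist of the edges of $\Gamma$ inside $Y$, together with the edges $a\cup\{b\}$ for $b\in W\cap Y$ and $a\in\Lambda_b$. Let
\[ S_Y=\bigcup_{b\in W\setminus Y}\Lambda_b , \]
which is a family of edges of size $k-1$.

\begin{claim}\label{cl:fix}
If $Y=\cl Y$ and $v\notin Y$, then $D_v\le T(H\cup K_Y)-T(H\cup K_Y\cup S_Y)$.
\end{claim}

\begin{proof}
Since $v\notin Y$, we have $H\cup K_Y\subseteq G^{-v}$, and so $T(G^{-v})\le T(H\cup K_Y)$. It remains to show that $G_t$ is satisfiable whenever $(H\cup K_Y\cup S_Y)_t$ is.

Take any instance on $G_t$, extend it by zero to $G$, and choose vectors $z_u$ for $u\in B\setminus Y$ by Proposition \ref{prop:closure}(c). Substitute these vectors. The functionals on edges of $\Gamma$ not contained in $Y$ become zero. The functional on an edge $a\cup\{b\}$ with $b\in W\setminus Y$ and $a\in\Lambda_b$ becomes a functional on $\cH_a$. All others are unchanged. We obtain an instance on $(H\cup K_Y\cup S_Y)_t$, a hypergraph in which the vertices of $B\setminus Y$ are isolated. It has a solution $\psi$ on the vertex set $[t]\setminus(B\setminus Y)$. The tensor product of $\psi$ with the $z_u$, for $u\in[t]\cap(B\setminus Y)$, solves the original instance.
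\end{proof}

If $v\notin\cl W$, then Claim \ref{cl:fix} with $Y=\cl W$ gives $D_v=0$, because $S_Y$ is empty. So assume $v\in\cl W$. For $I\subseteq W$ define
\[ \bar I=W\cap\cl I,\qquad d(I)=\min\{|X|:\ X\subseteq W,\ v\in\cl(I\cup X)\}. \]
By (a) we have $\cl(\bar I\cup X)=\cl(I\cup X)$, so $d(\bar I)=d(I)$. The other two conditions on $d$ in Proposition \ref{prop:second} are clear. Every vertex of $W$ is at distance $r$ from $v$, so (b) gives
\begin{equation}\label{eq:depth}
d(\emptyset)\ge r/(4k)\ge 60 .
\end{equation}

\medskip
\noindent\textit{Step 3: Sprinkling.} Let $\ell=\lceil L^{1/10}\rceil$, so that $\ell\ge2|W|$. Call $I\subseteq W$ \emph{admissible} if $I=\bar I$ and $d(I)>0$. For such $I$, the set $Y=\cl I$ satisfies $W\cap Y=I$ and $v\notin Y$. In particular $K_Y$ is determined by $\Lambda_I=(\Lambda_b)_{b\in I}$.

Let $S$ be the union of $\ell$ fresh independent copies of $\Lambda_b$ for each $b\in W\setminus I$. It consists of a Poisson number of independent uniform $(k-1)$-subsets of $U$, with mean at most $C\ell|W|\le CL^{3/20}\le L^{1/6}$. Say that a value $x$ of $\Lambda_I$ is \emph{good for $H$} if \eqref{eq:good} holds for this $S$ and for the hypergraph $K=K_Y$ determined by $x$. Since $\Lambda_I$ is independent of $H$, Proposition \ref{prop:short} and a union bound give
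\begin{equation}\label{eq:notgood}
\Pr[\Lambda_I\text{ is not good for $H$, for some admissible }I]\le 2^{L^{1/20}}e^{-L^{1/4}}\le L^{-3}.
\end{equation}

\medskip
\noindent\textit{Step 4: Amplification.} Fix $H$. Let $\cB$ be the set of values of $\Lambda=(\Lambda_b)_{b\in W}$ for which $D_v\ge L$ and $\Lambda_I$ is good for $H$ for every admissible $I$. We check ($*$) for an admissible $I$ and a value $x$ of $\Lambda_I$.

If $x$ is not good, it has no completion in $\cB$. Suppose $x$ is good, and that some choice among the $\ell$ copies completes $x$ to an element of $\cB$. For that element, $S_Y$ is contained in the union $S$ of all the copies. Claim \ref{cl:fix} and monotonicity then give
\[ T(H\cup K_Y)-T(H\cup K_Y\cup S)\ge L . \]
As $x$ is good, this has probability at most $1/2$. So ($*$) holds.

By Proposition \ref{prop:second} and \eqref{eq:depth},
\[ \Pr[\Lambda\in\cB\mid H]\le(2L^{-1/20})^{60}=2^{60}L^{-3}. \]
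Averaging over $H$ and adding \eqref{eq:notgood} gives the bound required in Step 1. This proves \eqref{eq:tail} and the theorem. \qed

\subsection{Proof of Proposition \ref{prop:transfer}}

We compare pivotal probabilities, in the manner of Aizenman and Grimmett \cite{AG}. For $0\le q\le p$, let $\Pr_q$ be the law of the hypergraph $K$ on $[t]$ in which $k$-sets containing $t$ have intensity $q$ and all others have intensity $p$. The probability that $K$ is unsatisfiable equals $\mu(t-1,p)$ at $q=0$ and $\mu(t,p)$ at $q=p$. Let $P_e$ be the event that $K$ is satisfiable and $K+e$ is not. Differentiating the Poisson weights gives
\[ \mu(t,p)-\mu(t-1,p)=\int_0^p\sum_{e\ni t}{\Pr}_q[P_e]\,dq,\qquad \frac{\partial\mu(t,p)}{\partial p}=\sum_e{\Pr}_p[P_e]. \]
The density of $\Pr_q$ with respect to $\Pr_p$ is
\[ (q/p)^{\deg (t)}\exp\Big((p-q)\binom{t-1}{k-1}\Big)\le C . \]
By symmetry, $\sum_{e\ni t}\Pr_p[P_e]=(k/t)\sum_e\Pr_p[P_e]$. The proposition follows. \qed

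\subsection{Proof of Theorem \ref{thm:window}}

\noindent\textit{Upper bound.} We begin with the Poisson model. Fix $\eta\in(0,1/2)$, and let $J$ be the interval of those $p$ with $\eta\le\mu(n,p)\le1-\eta$. By Fact 3, for large $n$ it lies between $p(n,\alpha_-)$ and $p_+=p(n,\alpha_+)$.

Let $p\in J$ and $T=T(G_k(N,p))$. For $n/2\le t<N$ we have $\Pr[T\le t]=\mu(t,p)$. Both $T\le n$ and $T>n$ have probability at least $\eta$, so Theorem \ref{thm:var} and Chebyshev's inequality give $|\E T-n|\le\sqrt{Cn/\eta}$. Applying Chebyshev's inequality again, we find an integer $w\le C\sqrt{n/\eta}$, not depending on $p$, such that
\[ \mu(n+w,p)-\mu(n-w,p)\ge\tfrac12\qquad\text{for all }p\in J . \]
Integrate over $J$ and apply Proposition \ref{prop:transfer}:
\[ \frac{|J|}{2}\le\sum_{t=n-w+1}^{n+w}\frac{Cp_+}{n}\int_J\frac{\partial\mu(t,p)}{\partial p}\,dp\le\frac{2wCp_+}{n}. \]
Multiplying by $\binom nk$, we see that the expected number of edges varies by at most $C\sqrt{n/\eta}$ as $p$ ranges over $J$.

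Now let $m_1\le m_2$ satisfy $u_n(m_1)\ge\eps$ and $u_n(m_2)\le1-\eps$. By Fact 3, $m_1\to\infty$. So for large $n$, a Poisson variable whose mean lies in $[m_1,m_2]$ is at least $m_1$ with probability at least $1/3$, and is at most $m_2$ with probability at least $1/3$. Each such mean therefore corresponds to a point of $J$ with $\eta=\eps/3$. Hence $m_2-m_1\le C\sqrt{n/\eps}$.

\medskip
\noindent\textit{Lower bound.} We use Wilson's idea \cite{Wil} of counting clauses that are irrelevant to satisfiability. Let $\alpha_-n\le m\le\alpha_+n$, and let $F_k(n,m)$ consist of the first $m$ edges of $F_k(n,m+1)$. Let $X$ be the number of edges of $F_k(n,m+1)$ that meet no other edge, and let $X'$ be the number of $k$-sets of isolated vertices in $F_k(n,m)$. Let $A$ and $A'$ be the events that $F_k(n,m+1)$ and $F_k(n,m)$, respectively, are unsatisfiable.

If the last edge meets no other edge, then $A$ and $A'$ coincide. Conditioning on this event, and using the exchangeability of the edges, gives
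\[ \frac{\E[X\mathbf 1_A]}{\E X}=\frac{\E[X'\mathbf 1_{A'}]}{\E X'} . \]
We have $\E X\ge cn$ and $\E X'\ge cn^k$. Changing one edge changes $X$ by at most $2k+2$ and $X'$ by at most $Cn^{k-1}$. By the Efron--Stein inequality, the standard deviation of each variable is at most $Cn^{-1/2}$ times its mean. So the two sides above are within $Cn^{-1/2}$ of $u_n(m+1)$ and $u_n(m)$ respectively, and
\[ u_n(m+1)-u_n(m)\le Cn^{-1/2}. \]
By Fact 3, $u_n$ rises from $o(1)$ to $1-o(1)$ in this range of $m$. The lower bound follows. \qed

\section{Short clauses}\label{sec:short}

Here we prove Proposition \ref{prop:short}. The first claim is the reason for adding qubits and not clauses.

\begin{claim}\label{cl:cherry}
Let $K$ be a hypergraph on $V$, let $a,a'\subseteq V$ (possibly equal), and let $w\notin V$. If $K+a$ and $K+a'$ are both unsatisfiable, then so is $K+(a\cup\{w\})+(a'\cup\{w\})$.
\end{claim}

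\begin{proof}
Dense open sets intersect. So by Fact 1 there are an instance $f$ on $K$ and functionals $g$ on $\cH_a$ and $g'$ on $\cH_{a'}$ such that neither $(f,g)$ nor $(f,g')$ has a solution. Give the two new edges the functionals $g\otimes\langle0|_w$ and $g'\otimes\langle1|_w$. If $\psi_0\otimes|0\rangle_w+\psi_1\otimes|1\rangle_w$ is annihilated by all the functionals, then $\psi_0$ is annihilated by $(f,g)$ and $\psi_1$ by $(f,g')$. Hence $\psi_0=\psi_1=0$.
\end{proof}

Let $U$ and $H$ be as in the proposition. Call the pair $(H,K)$ \emph{$\lambda$-fragile} if more than a fraction $\lambda^{-1/3}$ of the $(k-1)$-subsets $a$ of $U$ satisfy
\[ T(H\cup K)-T(H\cup K+a)\ge\lambda . \]

\begin{claim}\label{cl:fragile}
If $4\le\lambda\le N$ and $N-|U|\le\lambda/4$, then for every fixed $K$, the pair $(H,K)$ is $\lambda$-fragile with probability at most $\exp(-c\lambda^{1/3})$.
\end{claim}

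\begin{proof}
Let $A_t$ be the family of $(k-1)$-sets $a\subseteq U\cap[t]$ for which $(H\cup K)_t+a$ is unsatisfiable. It is determined by $H_t$ and increases with $t$. Let $\sigma$ be the first integer $t\in[n/2,N]$ with $|A_t|>\lambda^{-1/3}\binom{|U|}{k-1}$, and put $\sigma=\infty$ if there is none. This is a stopping time. Write $T=T(H\cup K)$.

Suppose $s=T(H\cup K+a)\le T-\lambda$. Then $(H\cup K)_s$ is satisfiable and $(H\cup K+a)_s$ is not, so $a\in A_s\subseteq A_{\lfloor T-\lambda\rfloor}$. Fragility therefore implies $\sigma+\lambda\le T$. In that case $(H\cup K)_t$ is satisfiable for all $t<\sigma+\lambda$.

Now let $t\ge\sigma$ with $t+1\in U$. Given $H_t$, the number of edges $a\cup\{t+1\}$ of $H$ with $a\in A_t$ is Poisson with mean $p|A_t|\ge c\lambda^{-1/3}$. Here we used $|U|\ge3N/4$ and $\alpha\ge\alpha_-$. So with conditional probability at least $c\lambda^{-2/3}$ there are two such edges, and then $(H\cup K)_{t+1}$ is unsatisfiable by Claim \ref{cl:cherry}.

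If $\sigma+\lambda\le N$, then at least $\lambda-1-\lambda/4\ge\lambda/2$ vertices of $U$ lie strictly between $\sigma$ and $\sigma+\lambda$. The probability of surviving all of them is at most $(1-c\lambda^{-2/3})^{\lambda/2}$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:short}]
Put $M=\lfloor L^{1/5}\rfloor$ and $\lambda=L/M\ge L^{4/5}$. For large $L$, Claim \ref{cl:fragile} applies with this $\lambda$. Realize $S$ as an initial segment of a sequence $a_1,a_2,\dots$ of independent uniform $(k-1)$-subsets of $U$, and let $K^i=K+a_1+\dots+a_i$. By Markov's inequality, $\Pr[|S|>M]\le L^{-1/30}$.

If $|S|\le M$ and $S$ lowers $T(H\cup K)$ by at least $L$, then for some $0\le i<M$ the set $a_{i+1}$ lowers $T(H\cup K^i)$ by at least $\lambda$. So the left side of \eqref{eq:good} is at most
\[ L^{-1/30}+M\lambda^{-1/3}+\sum_{i=0}^{M-1}\Pr[(H,K^i)\text{ is $\lambda$-fragile}\mid H]. \]
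The second term is at most $L^{-1/15}$, so the first two add up to at most $1/4$ for large $L$. Each $K^i$ is independent of $H$. By Claim \ref{cl:fragile}, the sum has expectation at most $M\exp(-cL^{4/15})$. By Markov's inequality it exceeds $1/4$ with probability at most $\exp(-L^{1/4})$, for large $L$.
\end{proof}

\section{Proof of Proposition \ref{prop:closure}}\label{sec:closure}

We use a closure operator of the kind introduced by Shelah and Spencer \cite{SS} and Hrushovski \cite{Hru}. Put $\beta=k-5/4$. For $Y\subseteq B$, let $e(Y)$ be the number of edges inside $Y$, and let
\[ \delta(Y)=|Y|-\beta e(Y). \]
The function $\delta$ is submodular. By hypothesis $(k-1)e(Y)\le|Y|$, so
\begin{equation}\label{eq:delta}
\delta(Y)\ge\frac{|Y|}{4(k-1)} .
\end{equation}
Call $Y$ \emph{closed} if $\delta(Y')\ge\delta(Y)$ whenever $Y\subseteq Y'\subseteq B$. If $Y$ is closed and $X$ is arbitrary, then
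\[ \delta(X\cap Y)\le\delta(X)+\delta(Y)-\delta(X\cup Y)\le\delta(X). \]
Applying this twice shows that the intersection of two closed sets is closed. Since $B$ is closed, each $X$ has a smallest closed superset, which we call $\cl X$. This gives (a).

A set minimizing $\delta$ among the supersets of $X$ is closed, so it contains $\cl X$. As $\cl X$ is closed, it is a minimizer too. Thus $\delta(\cl X)\le\delta(X)\le|X|$, and \eqref{eq:delta} gives $|\cl X|\le4(k-1)|X|$. Every component of the hypergraph induced on $\cl X$ meets $X$, since otherwise deleting that component would lower $\delta$, by \eqref{eq:delta}. This gives (b).

For (c), let $Y$ be closed and put $Z=B\setminus Y$. Any $j$ edges not contained in $Y$ cover at least $\beta j$ vertices of $Z$, because adding those vertices to $Y$ cannot lower $\delta$. Since $\beta>k-2$, each such edge has at most one vertex in $Y$.

The conclusion of (c) is therefore a system of multilinear equations in the $z_u$, $u\in Z$. An edge $e$ disjoint from $Y$ contributes one equation on $e$. An edge $e$ with one vertex in $Y$ contributes two equations on $e\cap Z$, one for each basis vector of that qubit. By Fact 2 it suffices to check Hall's condition for these equations.

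Consider $j$ edges not contained in $Y$. Suppose $s$ of them meet $Y$, and that together they cover $z$ vertices of $Z$. We need $j+s\le z$. By summing over components, we may assume that the traces of these edges on $Z$ form a connected hypergraph. If $j=1$, then $j+s\le2\le k-1\le z$. If $j\ge2$, connectedness gives
\[ \beta j\le z\le 1+(k-1)j-s, \]
so $s\le1+j/4$. Since $k\ge3$, we conclude that
\[ j+s\le 1+\frac{5j}{4}\le\frac{7j}{4}\le\beta j\le z . \]
This proves (c). \qed

\section{Proof of Proposition \ref{prop:second}}\label{sec:second}

The proof iterates the second moment bound for the appearance of a small substructure; compare \cite[Chapter 3]{JLR}. Put $\theta=2|W|/\ell\le1$. For $I\subseteq W$ let
\[ \Delta_I=\sup_x\ \Pr[(x,\Lambda_{W\setminus I})\in\cB], \]
where $x$ ranges over the values of $\Lambda_I$. We show that $\Delta_I\le\theta^{d(I)}$ by downward induction on $|I|$. The case $I=\emptyset$ is the proposition.

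If $d(I)=0$ there is nothing to prove, and this covers $I=W$. If $I\ne\bar I$, then averaging over $\Lambda_{\bar I\setminus I}$ gives $\Delta_I\le\Delta_{\bar I}\le\theta^{d(I)}$.

Now suppose $I=\bar I$ and $d(I)>0$. Fix $x$, and let $q=\Pr[(x,\Lambda_{W\setminus I})\in\cB]$, which we may assume is positive. Put $h=|W\setminus I|$. Draw the copies as in ($*$), and let $Z$ be the number of the $\ell^h$ choices that complete $x$ to an element of $\cB$. Then $\E Z=q\ell^h$.

Given one choice, at most $\ell^{h-|J|}$ choices agree with it exactly on a set $J\subseteq W\setminus I$. Conditional on the first choice succeeding, each of these succeeds with probability $q$ if $J=\emptyset$, and with probability at most $\Delta_{I\cup J}$ otherwise. Hence
\[ \E Z^2\le q\ell^{2h}(q+\Sigma),\qquad\text{where }\ \Sigma=\sum_{\emptyset\ne J\subseteq W\setminus I}\ell^{-|J|}\Delta_{I\cup J}. \]
By ($*$) and the Cauchy--Schwarz inequality,
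\[ \frac12\ge\Pr[Z>0]\ge\frac{(\E Z)^2}{\E Z^2}\ge\frac{q}{q+\Sigma}, \]
so $q\le\Sigma$. The induction hypothesis gives $\Delta_{I\cup J}\le\theta^{d(I\cup J)}\le\theta^{d(I)-|J|}$. Therefore
\[ q\le\theta^{d(I)}\sum_{\emptyset\ne J\subseteq W}(2|W|)^{-|J|}\le\theta^{d(I)}(e^{1/2}-1)\le\theta^{d(I)} . \]
Taking the supremum over $x$ completes the induction. \qed

\end{document}
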